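\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\nablah}{\nabla_{\rm h}}
\newcommand{\Deltah}{\Delta_{\rm h}}
\newcommand{\xh}{x_{\rm h}}
\newcommand{\uh}{u_{\rm h}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title[Non-decay for the anisotropic Navier-Stokes equation]
{Non-decay of the energy for the $3$D anisotropic Navier-Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$3$D anisotropic Navier-Stokes equation, large time behavior, energy decay, asymptotic profile}
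\subjclass[2020]{35Q30, 35B40, 76D05}
\begin{abstract}
We show that Leray's question on the decay of the energy has a negative answer for the $3$D Navier-Stokes equation with horizontal viscosity only.
There are smooth initial data, arbitrarily small in $L^1\cap L^\infty$, with a global classical solution that satisfies the energy equality and keeps an arbitrarily large fraction of its energy for all time, although the linear solution decays algebraically.
The surviving energy is carried by a sheet of radius $t$ and thickness $t^{-2}$ moving with the velocity $x_{\rm h}/t$, whose radial profile may be prescribed.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
This paper concerns the behavior as $t\to\infty$ of finite energy solutions to
\begin{align}\label{ANS}
\begin{cases}
\partial_tu-\Deltah u+(u\cdot\nabla)u+\nabla p=0, & t>0,\ x\in\R^3,\\
\nabla\cdot u=0, & t\geqslant0,\ x\in\R^3,\\
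u(0,x)=u_0(x), & x\in\R^3.
\end{cases}
\end{align}
The unknowns are the velocity $u=(\uh,u_3)$ and the pressure $p$. We write $x=(\xh,x_3)$, $\nablah=(\partial_1,\partial_2)$ and $\Deltah=\partial_1^2+\partial_2^2$.
The system models geophysical flows whose vertical eddy viscosity is negligible compared with the horizontal one; see \cite[Chapter 4]{Ped}.
Its energy balance reads
\begin{align}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nablah u(\tau)\|_{L^2}^2\,d\tau=\|u_0\|_{L^2}^2 .
\end{align}

The first question about the large time behavior is whether the viscosity eventually removes all of the energy.
For the linear solution it does, since $\|e^{t\Deltah}u_0\|_{L^2}\to0$ for every $u_0\in L^2(\R^3)$.
Our aim is to show that the nonlinear term can prevent this, even for small and smooth data.
We construct solutions for which, up to a shift of time,
\begin{align*}
\uh(t,x)=\frac{\xh}{t}+O(t^{-1})\qquad\text{in } L^2\left(\left\{|x_3|<\delta t^{-2}b\left(|\xh|/t\right)\right\}\right)
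\end{align*}
as $t\to\infty$, with a prescribed profile $b$. The set on the right has constant volume and carries almost all of the initial energy.

We first review the earlier work.
For the isotropic equation, the question of energy decay was raised by Leray \cite{Leray} and answered affirmatively by Kato \cite{Kato} and Masuda \cite{Masuda}.
Schonbek \cite{Sch} obtained $\|u(t)\|_{L^2}\leqslant C(1+t)^{-3/4}$ with $C$ depending only on $\|u_0\|_{L^1\cap L^2}$.
Wiegner \cite{Wie} showed that any algebraic decay of the linear solution, up to $t^{-5/4}$, passes to the nonlinear one.
These results need neither smallness nor regularity of the data.

The well-posedness theory of \eqref{ANS} starts with Chemin, Desjardins, Gallagher and Grenier \cite{CDGG} and Iftimie \cite{Ift}, who worked in $H^{0,s}=H^s(\R_{x_3};L^2(\R^2_{\xh}))$ with $s>1/2$.
Critical spaces with half a vertical derivative are treated in \cite{Paicu,CZ,LPZ,BLZ}.
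The validity of \eqref{energy} for weak solutions is studied in \cite{YWW}, and in \cite{DW} for the $2$D analogue.

Concerning the large time behavior of \eqref{ANS}, Ji, Wu and Yang \cite{JWY} proved that small solutions in suitable Sobolev spaces decay at the linear rate.
Xu and Zhang \cite{XZ} found that $u_3$ decays faster than $\uh$.
Fujii \cite{Fujii} considered small data in $H^5\cap L^1(\R^2_{\xh};(W^{1,1}\cap W^{1,\infty})(\R_{x_3}))$, obtained the $L^q$ decay rates for all $1\leqslant q\leqslant\infty$, and showed that $\uh$ approaches the $2$D Gaussian times a function of $x_3$.
The half-space is treated by Fujii and Li \cite{FL}.
In these works the data are small in norms involving vertical derivatives, and the nonlinearity changes at most the coefficient of the leading term.
They leave open whether finite energy alone forces decay. To our knowledge, no non-decaying solution of \eqref{ANS} was known.

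By a \emph{global classical solution} we mean a solution $(u,p)$ of \eqref{ANS} such that all spatial derivatives of $u$, $\partial_tu$ and $p$ are continuous on $[0,\infty)\times\R^3$,
\begin{align*}
u\in C([0,\infty);L^2(\R^3))\cap L^\infty(0,\infty;L^4(\R^3)),\qquad p\in L^\infty(0,\infty;L^2(\R^3)),
\end{align*}
and \eqref{energy} holds for every $t\geqslant0$. We now state the main theorem.

\begin{thm}\label{thm1}
For every $0<\varepsilon<1$, there exists a nonzero divergence free $u_0\in C^\infty(\R^3)$ with
\begin{align}\label{thm1:data}
\|u_0\|_{L^1}+\|u_0\|_{L^\infty}\leqslant\varepsilon,\qquad
\|e^{t\Deltah}u_0\|_{L^2}\leqslant C(1+t)^{-\frac1{100}}\quad(t\geqslant0),
\end{align}
for which \eqref{ANS} has a global classical solution satisfying
\begin{align}\label{thm1:nondecay}
\|u(t)\|_{L^2}^2\geqslant(1-\varepsilon)\|u_0\|_{L^2}^2\qquad\text{for all }t\geqslant0.
\end{align}
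Moreover, $\liminf_{t\to\infty}\|u(t)\|_{L^q}>0$ for all $1\leqslant q\leqslant\infty$.
\end{thm}

\begin{rem}
\begin{itemize}
\item[(1)] The theorems of Kato, Masuda, Schonbek and Wiegner recalled above therefore all fail without vertical viscosity. No force, boundary, singularity or defect in the energy balance is involved.
\item[(2)] The support of $u_0$ is a layer of finite volume around the plane $x_3=0$, and $u_0$ does not tend to zero along this plane. Hence $u_0\notin H^{0,s}$ for $s>1/2$, and there is no conflict with \cite{JWY,XZ,Fujii}. We do not decide whether a large solution with data in such a space can fail to decay.
\item[(3)] The solution is a limit of the unique smooth solutions with truncated data, and every such limit has the stated properties. We do not claim uniqueness for $u_0$ itself.
\end{itemize}
\end{rem}

The second theorem identifies the surviving flow. Let $b\not\equiv0$ be a nonnegative continuous function with compact support in $(0,1)$. For $\delta,t>0$, we put
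\begin{align*}
S(t):=\left\{x\in\R^3\ ;\ |x_3|<\delta t^{-2}b\left(|\xh|/t\right)\right\},\qquad
U(t,x):=\mathbf 1_{S(t)}(x)\left(\frac{\xh}t,0\right).
\end{align*}
The volume of $S(t)$ and the $L^q$ norms of $U(t)$ do not depend on $t$. In particular, $\|U(t)\|_{L^2}^2=\delta E_b$ with $E_b:=4\pi\int_0^1b(s)s^3ds$.

\begin{thm}\label{thm2}
Let $b$ be as above and let $0<\varepsilon<1$. There exist $\delta_0,C_0>0$ with the following property.
For each $0<\delta\leqslant\delta_0$, there are $T\geqslant1$, a divergence free $u_0\in C^\infty(\R^3)$ with
\begin{align}\label{thm2:data}
\|u_0\|_{L^\infty}\leqslant4,\qquad\|u_0\|_{L^1}\leqslant C_0\delta,\qquad\|u_0\|_{L^2}^2\leqslant(1+\varepsilon)\delta E_b,
\end{align}
and a global classical solution of \eqref{ANS} such that
\begin{align}\label{thm2:sheet}
\left\|\uh(t)-\frac{\xh}{t+T}\right\|_{L^2(S(t+T))}\leqslant\frac C{t+T}\qquad\text{for all }t\geqslant0.
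\end{align}
In particular,
\begin{align}\label{thm2:profile}
\limsup_{t\to\infty}\|u(t)-U(t+T)\|_{L^2(\R^3)}^2\leqslant\varepsilon\,\delta E_b .
\end{align}
\end{thm}

The construction also shows that no decay estimate of Schonbek's type holds for smooth compactly supported data, for which uniqueness is not an issue.

\begin{cor}\label{cor}
Let $\varepsilon$ and $u_0$ be as in Theorem \ref{thm1}. There are divergence free $u_0^n\in C_c^\infty(\R^3)$, which satisfy \eqref{thm1:data} uniformly in $n$ and converge to $u_0$ in $L^2(\R^3)$, and times $t_n\to\infty$, such that the unique smooth solutions $u^n$ are global and
\begin{align*}
\liminf_{n\to\infty}\|u^n(t_n)\|_{L^2}^2\geqslant(1-\varepsilon)\|u_0\|_{L^2}^2>0 .
\end{align*}
\end{cor}

Let us describe the mechanism. The linear flow $(\xh/t,-2x_3/t)$ transports $S(t)$ and dissipates only $O(t^{-2})$ per unit volume and time.
The danger lies at the rim, where the sheet meets fluid at rest.
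On the plane $x_3=0$, our solutions obey a forced viscous Burgers equation, which would form a shock there and consume the sheet.
We remove this shock by a very thin layer of faster fluid, which extends to infinity and has little energy.
A bound on the vorticity then limits the vertical variation of $\uh$.
Finally, an energy estimate with a receding weight shows that the sheet loses only a small part of its volume over infinite time.

We use the symmetry class of anti-parallel axisymmetric flows studied for the Euler equation in \cite{CJ,GMT}, and the maximum principle of Ukhovskii and Yudovich \cite{UY}.
The variables of Section \ref{s6} combine a vertical stretching with the projective transformation known for the Burgers system and gas dynamics; see \cite{KPS,Serre}.
Lebesgue norm estimates of the velocity by horizontal dissipation alone, as in Lemma \ref{lemm:pressure}, were used for the primitive equations by Cao, Li and Titi \cite{CLT}.

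The rest of the paper is arranged as follows.
Section \ref{s2} collects basic estimates, and Section \ref{s3} defines the data.
The vorticity, the flow on the symmetry plane and the flow in the sheet are estimated in Sections \ref{s4}, \ref{s5} and \ref{s6}, respectively.
Section \ref{s7} supplies the higher regularity needed to pass to the limit.
The main results are proved in Section \ref{s8}.

\subsection*{Notation}
We set $r=|\xh|$ and let $e_r,e_\theta,e_3$ be the cylindrical frame.
A vector field is called \emph{symmetric} if $u=u_r(r,x_3)e_r+u_3(r,x_3)e_3$ with $u_r$ even and $u_3$ odd in $x_3$.
Its vorticity is $\omega=\nabla\times u=r\Omega e_\theta$, where $\Omega=(\partial_3u_r-\partial_ru_3)/r$.
We write $a_+=\max\{a,0\}$ and $D_0=\|\nablah u\|_{L^2}^2$.
Since $\partial_3u_3=-\nablah\cdot\uh$, we have $|\nabla u_3|\leqslant C|\nablah u|$.

\section{Basic Estimates}\label{s2}
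We shall use the local form of the classical log-Lipschitz estimate. For a smooth divergence free $v$ and $|x-x'|\leqslant1/2$,
\begin{align}\label{loglip}
|v(x)-v(x')|\leqslant C\left(\|\nabla\times v\|_{L^\infty(B_2(x))}+\|v\|_{L^2(B_2(x))}\right)|x-x'|\log\frac1{|x-x'|}.
\end{align}
Indeed, near $x$ the field $v$ differs by a harmonic function from the Biot-Savart integral of a cut-off of $\nabla\times v$.

The next lemma is known; see \cite{MZ} for a more general result. We include the short argument.

\begin{lemm}\label{lemm:smooth}
Let $u_0\in C_c^\infty(\R^3)$ be symmetric and divergence free. Then \eqref{ANS} has a unique global solution belonging to $C^1([0,\infty);H^k(\R^3))$ for all $k$. It is symmetric and satisfies \eqref{energy} and
\begin{align}\label{eq:Omega}
\partial_t\Omega+u\cdot\nabla\Omega-\Big(\partial_r^2+\frac3r\partial_r\Big)\Omega=0 .
\end{align}
\end{lemm}
\begin{proof}
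The term $-\Deltah u$ contributes with a good sign to all $H^k$ energy estimates.
Hence, as for the Euler equation \cite[Chapter 3]{MB}, there is a unique smooth local solution, which continues as long as $\int\|\omega\|_{L^\infty}dt$ is finite.
It is symmetric by uniqueness, and \eqref{eq:Omega} follows by direct calculation.

The function $\Omega$ is smooth and tends to zero at infinity, and $\partial_r^2+3r^{-1}\partial_r$ is the radial Laplacian of $\R^4$.
So the maximum principle applies and $\|\Omega(t)\|_{L^\infty}\leqslant\|\Omega(0)\|_{L^\infty}$.
From $\partial_t\omega+u\cdot\nabla\omega-\Deltah\omega=\Omega u_re_\theta$ we then obtain
\begin{align*}
\|\omega(t)\|_{L^\infty}\leqslant\|\omega(0)\|_{L^\infty}+\|\Omega(0)\|_{L^\infty}\int_0^t\|u\|_{L^\infty}d\tau .
\end{align*}
Since $\|u\|_{L^\infty}\leqslant C\|u\|_{L^2}^{2/5}\|\omega\|_{L^\infty}^{3/5}$, the vorticity stays bounded on finite time intervals.
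\end{proof}

\begin{lemm}\label{lemm:pressure}
There are absolute constants $c,C>0$ such that, if $\|u_0\|_{L^4}^4\|u_0\|_{L^2}^2\leqslant c$, then the solution of Lemma \ref{lemm:smooth} satisfies
\begin{align*}
\sup_{t\geqslant0}\|u(t)\|_{L^4}^4\leqslant2\|u_0\|_{L^4}^4,\qquad
\int_0^\infty\sup_{x_3}\|p(t,\cdot,x_3)\|_{L^2(\R^2)}^2dt\leqslant C\|u_0\|_{L^4}^{\frac83}\|u_0\|_{L^2}^{\frac43}.
\end{align*}
\end{lemm}
\begin{proof}
Put $X=\|u\|_{L^4}^4$ and $D_1=\int|u|^2|\nablah u|^2dx$. The divergence free condition gives
\begin{align*}
-\Delta p=\sum_{i,j=1}^3\partial_iu_j\partial_ju_i=\nabla\cdot G,\qquad
G:=(\uh\cdot\nablah)u+(u\cdot\nabla u_3)e_3-(\partial_3u_3)u ,
\end{align*}
and $|G|\leqslant C|u||\nablah u|$. By the Calder\'on-Zygmund and H\"older inequalities,
\begin{align}\label{gradp}
\begin{split}
&\|\nabla p\|_{L^2}\leqslant CD_1^{\frac12},\qquad
\|\nabla p\|_{L^{12/7}}\leqslant CX^{\frac1{12}}D_1^{\frac13}D_0^{\frac16},\\
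&\|\nabla p\|_{L^{3/2}}\leqslant CX^{\frac16}D_1^{\frac16}D_0^{\frac13}.
\end{split}
\end{align}

We test the equation with $|u|^2u$. For the horizontal part of the pressure term, integration by parts and $\|p\|_{L^4}\leqslant C\|\nabla p\|_{L^{12/7}}$ give
\begin{align*}
\left|\int\nablah p\cdot\uh|u|^2dx\right|\leqslant C\|p\|_{L^4}X^{\frac14}D_1^{\frac12}\leqslant CX^{\frac13}D_1^{\frac56}D_0^{\frac16}.
\end{align*}
For the vertical part, let $Z=\sup_{x_3}\int u_3^4\,d\xh$. Using $\|u_3\|_{L^6}\leqslant CD_0^{1/2}$, we have
\begin{align*}
Z\leqslant4\int|u_3|^3|\partial_3u_3|dx\leqslant C\min\left\{X^{\frac12}D_1^{\frac12},D_0^2\right\}\leqslant CX^{\frac13}D_1^{\frac13}D_0^{\frac23}.
\end{align*}
The $2$D Ladyzhenskaya inequality gives $\||u|^2\|_{L^2(\R_{x_3};L^4(\R^2))}\leqslant CX^{1/4}D_1^{1/4}$. Hence
\begin{align*}
\left|\int\partial_3p\,u_3|u|^2dx\right|\leqslant C\|\nabla p\|_{L^2}Z^{\frac14}X^{\frac14}D_1^{\frac14}\leqslant CX^{\frac13}D_1^{\frac56}D_0^{\frac16}.
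\end{align*}

Young's inequality now yields $X'+2D_1\leqslant CX^2D_0$.
Since $2\int_0^\infty D_0dt\leqslant\|u_0\|_{L^2}^2$, we get $X\leqslant2X(0)$ and $\int_0^\infty D_1dt\leqslant X(0)$ if $c$ is small. Finally,
\begin{align*}
\sup_{x_3}\|p\|_{L^2(\R^2)}^2\leqslant2\|p\|_{L^3}\|\partial_3p\|_{L^{3/2}}\leqslant C\|\nabla p\|_{L^{3/2}}^2\leqslant CX^{\frac13}D_1^{\frac13}D_0^{\frac23},
\end{align*}
and H\"older's inequality in time gives the second estimate.
\end{proof}

\section{Initial Data}\label{s3}
Let $b$ and $\varepsilon$ be as in Theorem \ref{thm2}. We fix smooth functions with the following properties.
\begin{itemize}
\item $b_1\in C_c^\infty((0,1))$ is nonnegative, and $b_1>b$ on $\operatorname{supp}b$. We take $s_0>0$ with $\operatorname{supp}b_1\subset(s_0,1)$.
\item $b_2\geqslant b_1$ is positive on $[0,\infty)$, constant near $0$, and a multiple of $s^{-41/20}$ for $s\geqslant2$.
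\item $F$ satisfies $0\leqslant F'\leqslant1$, $F(s)=s$ on $[0,2]$, and $F=3$ on $[4,\infty)$.
\item $\Xi\in C_c^\infty(\R)$ is odd, $|\Xi'|\leqslant1$, and $\Xi(\sigma)=\sigma$ on $[-1,1]$.
\item $\kappa\in C_c^\infty([0,\infty))$ is nonincreasing, and $\kappa=1$ on $[0,1]$.
\end{itemize}
Because $41/20>2$, we can make $\int(b_2-b)s\,ds$ as small as we wish. We can also make $\int\Xi'^2d\sigma$ as close to $2$ as we wish. So we may require
\begin{align}\label{shape}
2\pi\int_0^\infty b_2F^2s\,ds\int_\R\Xi'^2d\sigma\leqslant\left(1+\frac\varepsilon2\right)E_b .
\end{align}

For $0<\delta\leqslant1\leqslant T$ and integers $n>T$, we define
\begin{gather*}
\ell(r):=\delta T^{-2}b_2(r/T),\qquad
\phi^n(x):=\kappa\Big(\frac rn\Big)\frac{F(r/T)}r\,\ell(r)\,\Xi\Big(\frac{x_3}{\ell(r)}\Big),\\
a^n:=\left(\xh\partial_3\phi^n,\ -2\phi^n-r\partial_r\phi^n\right).
\end{gather*}
The field $a$ is defined in the same way without the factor $\kappa$.
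These fields are smooth, symmetric and divergence free. Moreover $a^n\in C_c^\infty(\R^3)$, $a^n=a$ for $r\leqslant n$, and
\begin{align}\label{ar}
a^n_r=\kappa(r/n)F(r/T)\,\Xi'(x_3/\ell(r)).
\end{align}

\begin{lemm}\label{lemm:data}
There are $C_1,T_1$, depending only on the functions fixed above, such that the following hold for $T\geqslant T_1$.
\begin{itemize}
\item[(1)] $a$ and $a^n$ are bounded by $4$ and supported in $\{|x_3|\leqslant C_1\ell(r)\}$, and the volume of this set is at most $C_1^2\delta$.
\item[(2)] $\|a\|_{L^2}^2\leqslant(1+\varepsilon)\delta E_b$.
\item[(3)] $|\nabla\times a^n|/r\leqslant C_1\delta^{-1}(T+r)^{21/20}$.
\end{itemize}
For fixed $\delta$ and $T$, each derivative of $a^n$ is bounded by a polynomial in $r$, uniformly in $n$.
\end{lemm}
\begin{proof}
On the support of $\phi^n$, the quotient $x_3/\ell$ is bounded. Hence $|\partial_r^j\phi^n|\leqslant C_j\ell(T+r)^{-1-j}$, and $\partial_r\phi^n=0$ for $r\leqslant cT$.
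Therefore $|a_3^n|\leqslant CT^{-3}$ and $|\partial_ra_3^n|/r\leqslant C$. The same bounds hold for $a$.
Together with \eqref{ar} and \eqref{shape}, this gives (1) and (2). For (3), we note that
\begin{align*}
\frac{|\partial_3a_r^n|}r\leqslant\frac C{(T+r)\ell(r)}\leqslant C\delta^{-1}T^{-\frac1{20}}(T+r)^{\frac{21}{20}}.
\end{align*}
The last assertion follows from the formula for $\phi^n$.
\end{proof}

It is convenient to start the evolution at time $T$. In Sections \ref{s4}--\ref{s7}, $u=u^n$ is the solution of Lemma \ref{lemm:smooth} on $[T,\infty)$ with $u(T)=a^n$.
By Lemmas \ref{lemm:pressure} and \ref{lemm:data} (1), there is $\delta_0>0$, independent of $T\geqslant T_1$ and $n$, such that for $\delta\leqslant\delta_0$ we have $\delta b_1\leqslant1$ and
\begin{align}\label{basic}
\begin{split}
&\|u(t)\|_{L^2}+\|u(t)\|_{L^4}\leqslant1,\qquad\int_T^\infty D_0\,dt\leqslant1,\\
&\int_T^\infty\sup_{x_3}\|p(t,\cdot,x_3)\|_{L^2(\R^2)}^2dt\leqslant\frac18 .
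\end{split}
\end{align}
We fix such a $\delta$. \emph{In Sections \ref{s4}--\ref{s6}, the constants $C$ may depend on $b$, $\varepsilon$ and $\delta$, but not on $T$, $n$ or $t$.}
The time $T$ will be enlarged finitely many times, independently of $n$.

\section{Estimates for the Vorticity}\label{s4}
The initial vorticity is unbounded as $n\to\infty$, so we need a localized maximum principle. Put
\begin{align*}
\Lambda=\Lambda(t,r):=\big(r^2+t^{\frac83}\big)^{\frac12}.
\end{align*}

\begin{prop}\label{prop:vorticity}
If $T$ is large, then for $t\geqslant T$ and $|x-x'|\leqslant1/2$,
\begin{gather}
|\Omega(t,x)|\leqslant C\Lambda^{\frac{21}{20}},\qquad|u(t,x)|\leqslant C\Lambda^{\frac9{10}},\label{growth}\\
|u(t,x)-u(t,x')|\leqslant C(1+r)\Lambda^{\frac{21}{20}}|x-x'|\log\frac1{|x-x'|}.\label{modulus}
\end{gather}
\end{prop}
\begin{proof}
The function $M(t):=\sup_x\Lambda^{-21/20}|\Omega|$ is continuous. By Lemma \ref{lemm:data} (3), $M(T)\leqslant M_0$ for some $M_0\geqslant1$ independent of $T$ and $n$.
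Suppose that $M\leqslant2M_0$ on $[T,T']$. Then \eqref{modulus} holds on this interval by \eqref{loglip} and \eqref{basic}.

Integrating $\partial_r(u_r^2)$ from $r$ to $\infty$, we find
\begin{align*}
\int_\R u_r(t,r,x_3)^2dx_3\leqslant\frac1{\pi r}\|u\|_{L^2}\|\nablah u\|_{L^2}\leqslant\frac{D_0^{1/2}}r .
\end{align*}
We compare $u_r$ with its average over a vertical segment of length $\Lambda^{-11/6}$. By \eqref{modulus},
\begin{align*}
|u_r|\leqslant r^{-\frac12}\Lambda^{\frac{11}{12}}D_0^{\frac14}+C(1+r)\Lambda^{\frac{21}{20}-\frac{11}6}\log\Lambda .
\end{align*}
Since $\Lambda\geqslant\max\{r,t^{4/3}\}$, it follows that
\begin{align*}
\frac{r|u_r|}{\Lambda^2}\leqslant\Lambda^{-\frac7{12}}D_0^{\frac14}+C\Lambda^{-\frac{47}{60}}\log\Lambda
\leqslant C\left(t^{-\frac79}D_0^{\frac14}+t^{-\frac{47}{45}}\log t\right)=:\gamma(t).
\end{align*}
By H\"older's inequality and \eqref{basic}, $\int_T^\infty\gamma\,dt\leqslant CT^{-1/36}$.

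On the other hand,
\begin{align*}
\Big(\partial_t+u\cdot\nabla-\partial_r^2-\frac3r\partial_r\Big)\Lambda^{\frac{21}{20}}\geqslant-C\big(\gamma(t)+t^{-\frac83}\big)\Lambda^{\frac{21}{20}}.
\end{align*}
Thus $M_0\Lambda^{21/20}\exp\{C\int_T^t(\gamma+\tau^{-8/3})d\tau\}$ is a supersolution of \eqref{eq:Omega}.
The maximum principle gives $M\leqslant\frac32M_0$ on $[T,T']$ if $T$ is large.
By continuity, $M\leqslant2M_0$ for all $t\geqslant T$. This proves the bound on $\Omega$ and \eqref{modulus}.

Finally, comparing $u$ with its average over a ball of radius $\Lambda^{-6/5}$, we obtain
$|u|\leqslant C\|u\|_{L^4}\Lambda^{9/10}+C\Lambda^{17/20}\log\Lambda\leqslant C\Lambda^{9/10}$.
\end{proof}

\section{Analysis on the Symmetry Plane}\label{s5}
Since $u_3=0$ on the plane $x_3=0$, the function $V(t,r):=u_r(t,r,0)$ solves
\begin{align}\label{Burgers}
\partial_tV+V\partial_rV-LV=-\partial_rp(t,r,0),\qquad L:=\partial_r^2+\frac1r\partial_r-\frac1{r^2},
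\end{align}
with $V(T,r)=\kappa(r/n)F(r/T)$. We show that no shock enters the region $r\leqslant t$ before time $n$.

\begin{prop}\label{prop:plane}
Let $\cV(t):=\max_{s_0t\leqslant r\leqslant t}|V(t,r)-r/t|$. Then
\begin{align*}
\int_T^n(\log t)^2\cV(t)^2dt\leqslant CT^{-\frac1{20}}(\log T)^2 .
\end{align*}
\end{prop}
\begin{proof}
In this proof, $\|\cdot\|$ is the norm of $L^2((0,\infty);r\,dr)$ and $p$ is evaluated at $x_3=0$.
For a function $v$, we put $\cN(v)^2:=\|\partial_rv\|^2+\|v/r\|^2$. Note that
\begin{align}\label{sup}
\sup_r v^2\leqslant\cN(v)^2,\qquad\sup_{r\geqslant R}v^2\leqslant\frac2R\|v\|\cN(v).
\end{align}

Let $\overline V$ be one of the two comparison functions chosen below, and let $R_{\overline V}:=\partial_t\overline V+\overline V\partial_r\overline V-L\overline V$.
For a sign $\sigma=\pm1$, put $v:=(\sigma(V-\overline V))_+$.
We multiply the equation for $V-\overline V$ by $\sigma vr$ and integrate. This gives
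\begin{align}\label{identity}
\begin{split}
\frac12\frac d{dt}\|v\|^2+\cN(v)^2
&=\frac12\int\Big(\frac{\overline V}r-\partial_r\overline V\Big)v^2r\,dr+\frac\sigma3\int v^3dr\\
&\quad+\sigma\int p\Big(\partial_rv+\frac vr\Big)r\,dr-\sigma\int R_{\overline V}\,vr\,dr .
\end{split}
\end{align}
The pressure term is at most $\frac14\cN(v)^2+2\|p\|^2$.

\smallskip\noindent{\bf Step 1. (Upper bound)}
Take $\sigma=1$ and $\overline V=r/t$, and call the resulting function $v_1$. Then $v_1(T)=0$, and the first and last terms on the right of \eqref{identity} vanish.
By \eqref{sup}, $\int v_1^3dr\leqslant\|v_1\|\cN(v_1)^2$. As long as $\|v_1\|\leqslant1$, we therefore have
\begin{align*}
\frac d{dt}\|v_1\|^2+\frac56\cN(v_1)^2\leqslant4\|p\|^2 .
\end{align*}
By \eqref{basic} and continuity, $\|v_1\|^2\leqslant1/2$ for all $t\geqslant T$, and $\int_T^\infty\cN(v_1)^2dt\leqslant1$.

\smallskip\noindent{\bf Step 2. (Lower bound)}
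Define the concave $C^{1,1}$ function
\begin{align*}
f(s):=s\quad(0\leqslant s\leqslant1),\qquad f(s):=3-2s^{-\frac12}\quad(s\geqslant1).
\end{align*}
It satisfies $f\leqslant F\leqslant s$, $f'\geqslant0$, $Lf\in L^2(s\,ds)$ and
\begin{align*}
0\leqslant\frac{f(s)}s-f'(s)\leqslant\max_{s\geqslant1}3\big(s^{-1}-s^{-\frac32}\big)=\frac49 .
\end{align*}
Take $\sigma=-1$ and $\overline V=\kappa(r/n)f(r/t)$, and call the resulting function $v_2$. Then $v_2(T)=0$, and the cubic term in \eqref{identity} is nonpositive.
For $T\leqslant t\leqslant n$ and $s=r/t$, we have
\begin{gather*}
\partial_t\overline V+\overline V\partial_r\overline V=\frac{\kappa f'(\kappa f-s)}t+\frac{\kappa\kappa'f^2}n\leqslant0,\\
\|L\overline V\|\leqslant\frac Ct+\frac Cn\leqslant\frac Ct,\qquad\frac{\overline V}r-\partial_r\overline V\leqslant\frac4{9t}+\frac Cn .
\end{gather*}
Since $4/9<9/20$, it follows from \eqref{identity} and Young's inequality that
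\begin{align*}
\frac d{dt}\|v_2\|^2+\cN(v_2)^2\leqslant\Big(\frac9{20t}+\frac Cn\Big)\|v_2\|^2+\frac Ct+4\|p\|^2 .
\end{align*}
By Gronwall's inequality, for $T\leqslant\tau\leqslant n$,
\begin{align}\label{v2}
\|v_2(\tau)\|^2+\int_\tau^{\min\{2\tau,n\}}\cN(v_2)^2dt\leqslant C\tau^{\frac9{20}} .
\end{align}

\smallskip\noindent{\bf Step 3. (Conclusion)}
For $r\leqslant t\leqslant n$, both comparison functions equal $r/t$, so that $|V-r/t|=v_1+v_2$.
By Step 1, the bound \eqref{v2} holds for $v_1$ as well. Hence \eqref{sup} gives
\begin{align*}
\int_\tau^{\min\{2\tau,n\}}\cV^2dt\leqslant C\tau^{-1}\cdot\tau^{\frac12}\cdot\tau^{\frac9{20}}=C\tau^{-\frac1{20}} .
\end{align*}
We multiply by $(\log2\tau)^2$ and sum over $\tau=2^jT$ to finish the proof.
\end{proof}

\section{Analysis in the Sheet}\label{s6}
The following proposition is the main step of the paper.

\begin{prop}\label{prop:sheet}
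If $T$ is large, then for all $T\leqslant t\leqslant n$,
\begin{align*}
\left\|\uh(t)-\frac{\xh}t\right\|_{L^2(S(t))}\leqslant\frac Ct .
\end{align*}
\end{prop}

We introduce the variables $y=\xh/t$ and $\zeta=t^2x_3$, for which $dy\,d\zeta=dx$, and the unknowns
\begin{align*}
W:=t\uh-\xh,\qquad\Theta:=t^4u_3+2t^3x_3,\qquad P:=t^2p .
\end{align*}
The operator $\partial_t+u\cdot\nabla$ maps $y$ to $t^{-2}W$ and $\zeta$ to $t^{-2}\Theta$. Therefore, as functions of $(t,y,\zeta)$,
\begin{align}\label{eq:W}
\begin{cases}
t^2\partial_tW+(W\cdot\nabla_y)W+\Theta\partial_\zeta W-\Delta_yW=-\nabla_yP,\\
\nabla_y\cdot W+\partial_\zeta\Theta=0,\qquad\Theta|_{\zeta=0}=0 .
\end{cases}
\end{align}
By symmetry it suffices to consider $\zeta\geqslant0$. We put
\begin{align*}
\cA:=\{s_0\leqslant|y|\leqslant1\},\qquad H(y):=\delta b_1(|y|),\qquad d:=t^{-\frac{19}{20}},\qquad\nu:=t^{-\frac1{100}} .
\end{align*}

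The results obtained so far take the following form.
By \eqref{ar}, $W(T,y,\zeta)=0$ for $y\in\cA$ and $0\leqslant\zeta\leqslant H(y)$.
For $y\in\cA$ we have $r\leqslant t$ and $\Lambda\leqslant Ct^{4/3}$. So Proposition \ref{prop:vorticity} gives
\begin{align}\label{Wbounds}
|W|\leqslant Ct^{\frac{11}5},\qquad|W(t,y,\zeta)-W(t,y,\zeta')|\leqslant Ct^{\frac9{20}}\log t\quad\text{if }|\zeta-\zeta'|\leqslant d ,
\end{align}
where the last exponent is $1+1+\frac75-2-\frac{19}{20}$.
Also $|W(t,y,0)|\leqslant t\cV(t)$ on $\cA$. Finally, by \eqref{basic},
\begin{align}\label{Pi}
\int_T^\infty t^{-2}\Pi\,dt\leqslant1,\qquad\Pi(t):=\int_0^1\!\!\int_{\R^2}P^2dy\,d\zeta .
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:sheet}]
We estimate $W$ below a surface $\zeta=H(y)-B(t)$ that recedes at a speed adapted to the solution. We then show that the total recession is small.

\smallskip\noindent{\bf Step 1. (The weight)}
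For $B\geqslant0$, let
\begin{align*}
g(t,B):=\max\left\{\big|W\big(t,y,(H(y)-B-\theta d)_+\big)\big|\ ;\ y\in\cA,\ 0\leqslant\theta\leqslant1\right\}.
\end{align*}
For $T\leqslant t\leqslant n$, this function is bounded, continuous, and Lipschitz in $B$. Hence there is $B\in C^1([T,n])$ with
\begin{align}\label{ODE}
t^2B'(t)=t^{\frac{97}{100}}+(\log t)^2g(t,B(t))^2,\qquad B(T)=0 .
\end{align}
We write $g=g(t,B(t))$. With $N=500$, we define
\begin{align*}
\rho:=H(y)-\zeta-B(t),\qquad\chi:=\min\left\{1,\frac{\rho_+}d\right\}^N,\qquad\chi':=\frac{N\rho^{N-1}}{d^N}\mathbf 1_{\{0<\rho<d\}} .
\end{align*}
In $\{\zeta\geqslant0\}$, the weight $\chi$ is supported in $\cA\times[0,1]$, and $|W|\leqslant g$ wherever $\chi'\neq0$. Moreover,
\begin{align*}
\partial_\zeta\chi=-\chi',\qquad|\nabla_y\chi|\leqslant C\chi',\qquad t^2\partial_t\chi\leqslant\big(t^{\frac1{20}}-t^2B'\big)\chi',
\end{align*}
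and $\chi'/\chi=N/\rho$ for $0<\rho<d$. With integrals taken over $\R^2\times(0,\infty)$, we set
\begin{align*}
\cE:=\int|W|^2\chi,\qquad\cD:=\int|\nabla_yW|^2\chi,\qquad\cG:=\int|W|^2\chi' .
\end{align*}
Then $\cE(T)=0$.

\smallskip\noindent{\bf Step 2. (Energy estimate)}
Testing \eqref{eq:W} with $2\chi W$, we obtain
\begin{align}\label{Eid}
t^2\cE'+2\cD\leqslant\big(t^{\frac1{20}}-t^2B'\big)\cG+I_1+I_2+I_3+I_4,
\end{align}
where
\begin{align*}
I_1&=\int|W|^2W\cdot\nabla_y\chi,&I_2&=-\int|W|^2\Theta\chi',\\
I_3&=-\int\nabla_y|W|^2\cdot\nabla_y\chi,&I_4&=2\int P\,\nabla_y\cdot(\chi W).
\end{align*}
Clearly $I_1\leqslant Cg\cG$.

To treat $I_2$, let $A(y)^2=\int_0^\infty|\nabla_yW|^2\chi\,d\zeta$ and $G(y)=\int_0^\infty|W|^2\chi'd\zeta$.
Since $\chi$ is nonincreasing in $\zeta$, on the set $\{\chi>0\}$ we have
\begin{align*}
|\Theta(y,\zeta)|\leqslant C\int_0^\zeta|\nabla_yW|d\zeta'\leqslant C\chi(y,\zeta)^{-\frac12}A(y).
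\end{align*}
Splitting the range of $\rho$ at $\nu d$ and using $|W|\leqslant g$, we get
\begin{align*}
\int_0^\infty|W|^2\chi'\chi^{-\frac12}d\zeta
\leqslant gG(y)^{\frac12}\left(\int_{\nu d}^d\frac N\rho\,d\rho\right)^{\frac12}+2g^2\nu^{\frac N2}.
\end{align*}
Integration over $\cA$ gives
\begin{align*}
I_2\leqslant\tfrac12\cD+Cg^2(\log t)\cG+Cg^4\nu^N .
\end{align*}

The same splitting yields
\begin{align*}
I_3\leqslant\tfrac12\cD+C\int|W|^2\frac{\chi'}\rho\leqslant\tfrac12\cD+\frac C{\nu d}\cG+Cg^2\frac{\nu^{N-1}}d .
\end{align*}
Since $d\chi'\leqslant N$, we also have
\begin{align*}
I_4\leqslant C\int|P|\left(\chi|\nabla_yW|+\chi'|W|\right)\leqslant\tfrac12\cD+\frac1d\cG+C\Pi .
\end{align*}

By \eqref{Wbounds} and $N=500$, we have $g^2\nu^N\leqslant C$ and $\nu^{N-1}\leqslant d$. Also $(\nu d)^{-1}=t^{96/100}$.
In view of \eqref{ODE}, the total coefficient of $\cG$ on the right of \eqref{Eid} is at most
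\begin{align*}
-t^{\frac{97}{100}}-(\log t)^2g^2+Ct^{\frac{96}{100}}+Cg+Cg^2\log t\leqslant-\tfrac12t^{\frac{97}{100}},
\end{align*}
provided that $T$ is large. Thus, with $\mathcal K:=\cD+t^{97/100}\cG$,
\begin{align*}
t^2\cE'+\tfrac12\mathcal K\leqslant Cg^2+C\Pi .
\end{align*}
By \eqref{ODE}, $\int_T^t\tau^{-2}g^2d\tau\leqslant B(t)$. Using \eqref{Pi}, we arrive at
\begin{align}\label{Eest}
\cE(t)+\int_T^t\tau^{-2}\mathcal K\,d\tau\leqslant C(1+B(t)).
\end{align}

\smallskip\noindent{\bf Step 3. (Estimate of $g$)}
Fix a nonnegative $\psi\in C_c^\infty((1/2,1))$ with integral $1$, and put
\begin{align*}
K(y):=\frac1d\int_0^\infty|W|^2\psi\Big(\frac\rho d\Big)d\zeta .
\end{align*}
Consider a point $(y,\zeta)$ appearing in the definition of $g$.
If $H(y)-B\leqslant d$, then $0\leqslant\zeta\leqslant d$, and we compare $W(y,\zeta)$ with $W(y,0)$.
If $H(y)-B>d$, then $K(y)$ is an average of $|W(y,\zeta')|^2$ over points with $|\zeta-\zeta'|\leqslant d$.
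In both cases, \eqref{Wbounds} gives
\begin{align*}
g^2\leqslant C\left(t^2\cV^2+\max K+t^{\frac9{10}}(\log t)^2\right).
\end{align*}

The function $K$ is radial and supported in the annulus $\cA$. So $\max K\leqslant C\int|\nabla_yK|dy$.
On $\{d/2<\rho<d\}$, we have $\chi\geqslant2^{-N}$ and $d\chi'\geqslant2^{-N}$. Therefore
\begin{align*}
\max K&\leqslant C\int_{\{d/2<\rho<d\}}\left(\frac{|W||\nabla_yW|}d+\frac{|W|^2}{d^2}\right)\\
&\leqslant C\left(\Big(\frac\cG d\Big)^{\frac12}\cD^{\frac12}+\frac\cG d\right)\leqslant Ct^{-\frac1{100}}\mathcal K ,
\end{align*}
where we used $1/d=t^{-2/100}t^{97/100}$. Hence
\begin{align}\label{gest}
g^2\leqslant C\left(t^2\cV^2+t^{\frac9{10}}(\log t)^2+t^{-\frac1{100}}\mathcal K\right).
\end{align}

\smallskip\noindent{\bf Step 4. (Conclusion)}
We insert \eqref{gest} into \eqref{ODE} and integrate. By Proposition \ref{prop:plane} and \eqref{Eest},
\begin{align*}
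B(t)&\leqslant C\left(T^{-\frac3{100}}+T^{-\frac1{20}}(\log T)^2+T^{-\frac1{10}}(\log T)^4\right)\\
&\quad+CT^{-\frac1{100}}(\log T)^2(1+B(t)).
\end{align*}
For large $T$, this implies $B(t)\leqslant CT^{-1/100}(\log T)^2$, and then $\cE(t)\leqslant C$ by \eqref{Eest}.
Enlarging $T$ once more, we have
\begin{align*}
B(t)+d\leqslant\delta\min_{\operatorname{supp}b}(b_1-b)\qquad(T\leqslant t\leqslant n).
\end{align*}
Then $\chi=1$ on $\{0<\zeta<\delta b(|y|)\}$, which is the upper half of $S(t)$.
Therefore $\|t\uh-\xh\|_{L^2(S(t))}^2\leqslant2\cE(t)\leqslant C$.
\end{proof}

\section{Additional Estimates for the Solution}\label{s7}
From now on, $T$ is fixed so that the results of Sections \ref{s4}--\ref{s6} hold. Constants may depend on $T$ but not on $n$.
Since there is no vertical smoothing, local regularity has to be propagated from the data. We do this with a rapidly decreasing weight.

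\begin{prop}\label{prop:regularity}
For all $T'>T$, $k\in\mathbb N$ and $R>0$, the sequence $u^n$ is bounded in $L^\infty(T,T';H^k(\{r<R\}))$.
\end{prop}
\begin{proof}
Put $\vartheta:=(1+r^2)^{9/10}$. On $[T,T']$, Proposition \ref{prop:vorticity} gives
\begin{align}\label{theta}
|u|^2\leqslant C\vartheta,\qquad|\omega|\leqslant C\vartheta^2 .
\end{align}
Also $|\nabla\vartheta|\leqslant C\vartheta^{4/9}$.
We say that a sequence $v=v^n$ is \emph{controlled in $L^qH^k$} if, for some $\lambda>0$, all $e^{-\lambda\vartheta}\partial^\alpha v$ with $|\alpha|\leqslant k$ are bounded in $L^q(T,T';L^2)$.
Powers of $\vartheta$ can always be absorbed by increasing $\lambda$.

We prove by induction that $u$ is controlled in $L^\infty H^k$ and $\nablah u$ in $L^2H^k$.
For $k=0$, this is \eqref{basic}. Assume it for some $k$.
Apply $\|\nabla v\|_{L^2}^2=\|\nabla\times v\|_{L^2}^2+\|\nabla\cdot v\|_{L^2}^2$ to the weighted $k$-th derivatives of $u$ and $\nablah u$.
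We see that it suffices to control $\nabla^k\omega$ in $L^\infty L^2$ and $\nablah\nabla^k\omega$ in $L^2L^2$.

Let $w:=e^{-\lambda(t)\vartheta}$ with $\lambda(t)=\lambda_0+\lambda_1(t-T)$, and put
\begin{align*}
Y:=\|w\nabla^k\omega\|_{L^2}^2,\qquad Y_1:=\|\vartheta^{\frac12}w\nabla^k\omega\|_{L^2}^2,\qquad Y_2:=\|w\nablah\nabla^k\omega\|_{L^2}^2 .
\end{align*}
Below, $C$ is independent of $\lambda_0$ and $\lambda_1$, while $C_\lambda$ may depend on them.
Since $\omega_3=0$, we have $\partial_t\omega+u\cdot\nabla\omega-\Deltah\omega=(\omega_{\rm h}\cdot\nablah)u$.
Recall that the components of $\nabla u_3$ are linear combinations of those of $\nablah u$.
Hence, for $|\alpha|=k$, the expression $(\partial_t+u\cdot\nabla-\Deltah)\partial^\alpha\omega$ is a linear combination of componentwise products of the forms
\begin{align*}
\nablah u\,\nabla^k\omega,\qquad\partial^\beta\nablah u\,\partial^\gamma\omega,\qquad\nablah(\partial^\beta u\,\partial^\gamma\omega)\qquad(|\beta|+|\gamma|=k,\ \beta\neq0).
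\end{align*}
We test with $w^2\partial^\alpha\omega$. In the first form, we move $\nablah$ away from $u$ by integration by parts.
By \eqref{theta}, this term and the terms in which a spatial derivative falls on $w$ in the transport and diffusion contribute at most
\begin{align*}
\tfrac14Y_2+CY_1+C_\lambda Y .
\end{align*}
Here we used $\lambda^2|\nabla\vartheta|^2+\lambda|u||\nabla\vartheta|\leqslant\vartheta+C_\lambda$.

Next, let $\Phi=\partial^\beta v\,\partial^\gamma\omega$, where $v=u$ or $v=\nablah u$, $|\beta|+|\gamma|=k$ and $\beta\neq0$. We claim that, for large $\lambda_0$,
\begin{align}\label{product}
\|w\Phi\|_{L^2}\leqslant m(t)\big(1+Y^{\frac14}\big),
\end{align}
with $m$ bounded in $L^2(T,T')$ uniformly in $n$.
If $\gamma=0$, this follows from \eqref{theta} and the induction hypothesis.
If $\gamma\neq0$, then $|\beta|,|\gamma|\leqslant k-1$, and H\"older's inequality gives
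\begin{align*}
\|w\Phi\|_{L^2}\leqslant\|w^{\frac14}\partial^\beta v\|_{L^6}\|w^{\frac12}\partial^\gamma\omega\|_{L^2}^{\frac12}\|w\partial^\gamma\omega\|_{L^6}^{\frac12}.
\end{align*}
By the Sobolev inequality and the induction hypothesis, the first norm is bounded in $L^2(T,T')$, the second is bounded in $L^\infty(T,T')$, and the third is at most $C_\lambda(1+Y^{1/2})$. This proves \eqref{product}.

After an integration by parts in the third form, the second and third forms thus contribute at most
$\frac14Y_2+Y_1+C_\lambda(1+m^2)(1+Y)$.
The time derivative of the weight produces the term $\lambda_1Y_1$ with a good sign. Altogether,
\begin{align*}
\tfrac12Y'+\tfrac12Y_2+(\lambda_1-C)Y_1\leqslant C_\lambda(1+m^2)(1+Y).
\end{align*}
By Lemma \ref{lemm:data}, $Y(T)$ is bounded uniformly in $n$. We choose $\lambda_1\geqslant C$ and apply Gronwall's inequality to complete the induction.
\end{proof}

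\section{Proofs of Theorems \ref{thm1}, \ref{thm2} and Corollary \ref{cor}}\label{s8}
\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{basic}, the pressures $p^n=(-\Delta)^{-1}\nabla\cdot\nabla\cdot(u^n\otimes u^n)$ are bounded in $L^\infty(T,\infty;L^2)$.
By Proposition \ref{prop:regularity} and interior elliptic regularity, all spatial derivatives of $u^n$, $p^n$ and $\partial_tu^n$ are locally bounded on $[T,\infty)\times\R^3$, uniformly in $n$.
Hence a subsequence of $u^n$ converges locally uniformly, together with all spatial derivatives.
The limit $u$ solves the equation with $u(T)=a$ and $p=(-\Delta)^{-1}\nabla\cdot\nabla\cdot(u\otimes u)$, and
\begin{align*}
u\in L^\infty(T,\infty;L^2\cap L^4),\qquad\nablah u\in L^2(T,\infty;L^2),\qquad p\in L^\infty(T,\infty;L^2).
\end{align*}

The limit is smooth in $x$ and locally Lipschitz in $t$, so it satisfies the local energy identity.
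The flux $(|u|^2+2p)u$ belongs to $L^\infty(T,\infty;L^1)$.
Testing with a cut-off function at scale $R\to\infty$, we obtain the energy equality.
Together with weak continuity, this gives $u\in C([T,\infty);L^2)$.
By interpolation, $u\in C([T,\infty);L^3)$, and so $p\in C([T,\infty);L^{3/2})$.
By elliptic regularity, all spatial derivatives of $p$, and hence of $\partial_tu$, are continuous.

Therefore $u(\cdot+T)$ is a global classical solution with $u_0=a$.
The bounds \eqref{thm2:data} follow from Lemma \ref{lemm:data}.
Since $S(t)$ is bounded, Proposition \ref{prop:sheet} passes to the limit and gives \eqref{thm2:sheet}.
Finally, in the time variable starting at $T$,
\begin{align*}
\|u(t)-U(t)\|_{L^2}^2&=\|u(t)\|_{L^2}^2-\|U(t)\|_{L^2}^2+2\int_{S(t)}(U-u)\cdot U\,dx\\
&\leqslant\varepsilon\delta E_b+Ct^{-1},
\end{align*}
which proves \eqref{thm2:profile}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
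Fix any admissible $b$, and let $u$ be the solution of Theorem \ref{thm2}.
The energy is nonincreasing, so \eqref{thm2:sheet} and \eqref{thm2:data} give, for every $t\geqslant0$,
\begin{align*}
\|u(t)\|_{L^2}^2\geqslant\lim_{\tau\to\infty}\|u(\tau)\|_{L^2}^2\geqslant\delta E_b\geqslant(1-\varepsilon)\|u_0\|_{L^2}^2 .
\end{align*}
Since $S(t)$ has constant volume, \eqref{thm2:sheet} also gives $\liminf_{t\to\infty}\|u(t)\|_{L^1(S(t+T))}>0$.
The lower bound in every $L^q$ follows from H\"older's inequality.

We turn to the linear solution. By Lemma \ref{lemm:data} (1), the section at height $x_3$ of the support of $a$ or $a^n$ has area at most
$A(x_3):=C|x_3|^{-40/41}\mathbf 1_{\{|x_3|\leqslant C\}}$.
The $L^2$-$L^2$ and $L^1$-$L^2$ estimates for the $2$D heat semigroup give
\begin{align*}
\|e^{t\Deltah}a\|_{L^2}^2+\|e^{t\Deltah}a^n\|_{L^2}^2\leqslant C\int_\R\min\left\{A,\frac{A^2}t\right\}dx_3\leqslant Ct^{-\frac1{50}}\int_\R A^{\frac{51}{50}}dx_3 .
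\end{align*}
The last integral is finite because $\frac{40}{41}\cdot\frac{51}{50}<1$.

It remains to make the data small. We replace $u$ by the solution $\lambda u(\lambda^2t,\lambda x)$ with $\lambda=\varepsilon/8$.
This preserves all the properties proved above. The new datum has $L^\infty$ norm at most $\varepsilon/2$ and $L^1$ norm at most $C_0\delta\lambda^{-2}$.
Since $C_0$ is independent of $\delta$, the latter is at most $\varepsilon/2$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{lemm:data} (1), the fields $a^n$ obey the same $L^1$ and $L^\infty$ bounds as $a$, and they converge to $a$ in $L^2$.
The uniform linear decay was shown in the preceding proof.
Proposition \ref{prop:sheet} with $t=n$ gives $\|u^n(n)\|_{L^2}\geqslant(\delta E_b)^{1/2}-C/n$.
We shift the time by $T$ and rescale as above. The assertion then holds with $t_n=\lambda^{-2}(n-T)$.
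\end{proof}

\end{document}
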